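\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\F}{{\cal F}}
\newcommand{\hm}{\hat m}
\newcommand{\hE}{\hat E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Regression Estimation for Stationary Ergodic Sequences:\\[2mm]
Necessary and Sufficient Conditions for Strong Consistency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Let $\{(X_i,Y_i)\}$ be a stationary ergodic time series whose regression function is known to lie in a class $\F$. Yakowitz, Gy\"orfi, Kieffer and Morvai gave strongly consistent estimators when $\F$ consists of the functions with a given Lipschitz constant. We determine all classes of continuous functions, and more generally all separable classes of Borel functions, for which a strongly consistent estimator exists. One exists if and only if the regression function depends sequentially continuously on the law of $(X,Y)$, for the convergence of laws suggested by the ergodic theorem. This holds for consistency in measure, almost everywhere, pointwise, locally uniformly and in $L_p$. We also give a combinatorial form of the criterion. A single minimum distance estimator is consistent whenever any estimator is.

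\section{Introduction}

Forecasting a time series from its recent past is a regression problem with dependent observations. The usual consistency proofs control the dependence by a mixing condition, which is hard to justify for persistent series. Under stationarity and ergodicity alone, sample averages converge at no guaranteed rate, and something must be known about the regression function instead. Yakowitz, Gy\"orfi, Kieffer and Morvai \cite{YGKM} showed that a bound on its Lipschitz constant is enough. The present paper determines exactly what prior knowledge is enough.

Let $X$ take values in a complete separable metric space $\X$, such as $\R^d$, and let $Y$ be real. Write $P$ for the law of $(X,Y)$, $\mu$ for the law of $X$, and $S$ for the support of $\mu$. Nothing is assumed about $\mu$. We consider five modes of convergence of functions on $\X$:
\begin{itemize}
\item[M1.] in $\mu$-measure;
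\item[M2.] $\mu$-almost everywhere;
\item[M3.] at every point of $S$;
\item[M4.] uniformly on every compact subset of $S$;
\item[M5.] in $L_p(\mu)$, for a fixed $1\le p<\infty$.
\end{itemize}
Each of them implies M1. In modes M1--M4 we put $p=1$.

Let $\F$ be a nonempty class of real Borel functions on $\X$. A pair $(P,f)$ is {\em admissible} if $E|Y|^p<\infty$ and $f\in\F$ is a version of $E[Y|X=x]$. An {\em estimator} is a sequence $m_n(x)$ of jointly Borel functions of $x$ and the sample $(X_1,Y_1),\dots,(X_n,Y_n)$. It is {\em strongly consistent on $\F$} in a given mode if, for every admissible $(P,f)$ and every stationary ergodic sequence with marginal $P$, almost surely $m_n\to f$ in that mode. In modes M1 and M5, {\em weak consistency} is defined in the same way with convergence in probability.

The class $\F$ is {\em separable} if it has a countable subset $\F_0$ that is dense for the topology of pointwise convergence. Every class of continuous functions is separable. To see this, choose one member from each nonempty finite intersection of the sets $\{g\in\F: g(O)\subset I\}$, where $O$ runs over a countable base of $\X$ and $I$ over the rational intervals.

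Earlier work gives sufficient conditions on $\F$ and particular counterexamples. For independent data no condition is needed for $L_2$ consistency (Stone \cite{St}). For ergodic data the classical partitioning estimate can fail \cite{GMY}. Building on the cutting and stacking construction of Adams and Nobel \cite{AN98}, Nobel \cite{No} proved that no estimator is weakly consistent for all ergodic sequences in $[0,1]^2$.

On the positive side, \cite{YGKM} obtains pointwise consistency under a known Lipschitz bound. It also obtains uniform consistency when $S$ is bounded, and $L_2$ consistency when $S$ or $Y$ is bounded. Morvai, Kulkarni and Nobel \cite{MKN} obtain $L_2$ consistency on the line for bounded $Y$ under known bounds on the variation. They show that, for individual sequences, finite variation alone does not suffice. Nobel and Adams \cite{NA} treat arbitrary measurable functions under restrictions on $\mu$ and on the noise.

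The most general sufficient condition known to us comes from uniform ergodic theorems. Extending work of Adams and Nobel \cite{AN10}, van Handel \cite{vH} showed that ergodic averages converge uniformly over every separable, uniformly bounded, universal Glivenko--Cantelli class. The $L_2$ consistency of least squares over such a class is a routine consequence. This condition turns out not to be necessary (Remark 1).

To state the exact condition, write $P_k\to P$ if $\int\varphi\,dP_k\to\int\varphi\,dP$ for every Borel function $\varphi$ with $|\varphi(x,y)|\le 1+|y|$. For a given mode, consider:
\begin{quote}
{\bf (C)} Whenever $(P_k,g_k)$ and $(P,f)$ are admissible and $P_k\to P$, we have $g_k\to f$ in that mode, relative to the $X$-marginal $\mu$ of $P$.
\end{quote}
Our main result, Theorem 3, is that in each of the five modes {\em a separable class admits a strongly consistent estimator if and only if it satisfies} (C). No boundedness, convexity or closedness of $\F$ is assumed. Section 2 gives the estimator and a combinatorial form of (C), and proves sufficiency. Section 3 proves necessity and shows that separability cannot be omitted.

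Several ingredients have precedents. The use of nets and nested compact sets in Lemma 1 follows van Handel \cite{vH}, who builds on Bourgain, Fremlin and Talagrand \cite{BFT}. The idea of making an estimator follow an oscillating sequence appears in \cite{AN98,MKN}. Diagonal arguments with hidden chains were used against tests by Ryabko \cite{Ry} and, with independent slowly switching chains, by Yao \cite{Yao}.

\section{Minimum distance estimation}

Let $\F$ be separable, and fix an enumeration of $\F_0$. Let $U_1,U_2,\dots$ list a countable algebra that generates the Borel sets of $\X$. Write $\hE_n$ for the average over the first $n$ observations, and $u_+=\max(u,0)$. For a function $g$ put
\begin{align*}
D_{n,j}(g)&=\big|\hE_n[(g(X)-Y)1_{U_j}(X)]\big|
+\Big(\hE_n(|g(X)|-j)_+-\hE_n(|Y|-j)_+\Big)_+,\\
D_n(g)&=\sum_{j=1}^\infty 2^{-j}\min\{1,D_{n,j}(g)\}.
\end{align*}
The first term of $D_{n,j}$ measures the fit on $U_j$. The second penalizes tails heavier than those of $Y$. Define the estimator
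\begin{equation}\label{est}
\hm_n=\mbox{the first $g\in\F_0$ with } D_n(g)<\inf_{\F_0}D_n+1/n .
\end{equation}
It does not depend on the mode.

Two configurations obstruct estimation. Let $\Sigma=\{-1,1\}^{\mathbb N}$ with the product topology. Suppose that $f,g_1,g_2,\ldots\in\F$, that $0<\gamma<1$, and that $\xi:\Sigma\to\X$ is a continuous map for which $f\circ\xi$ and all $g_k\circ\xi$ are continuous. Here and below, $h_k=g_k-f$. We say that $\F$ {\em touches} $f$ if these objects can be chosen so that, for all $k$ and $\sigma$,
\begin{equation}\label{touch}
|h_k(\xi(\sigma))|\le 2^{-k}\ \mbox{ if }\sigma_k=1,\qquad
|h_k(\xi(\sigma))|\ge\gamma\ \mbox{ if }\sigma_k=-1 .
\end{equation}
We say that $\F$ {\em crosses} $f$ if they can be chosen so that, for all $k$ and $\sigma$,
\begin{equation}\label{cross}
\gamma\le\sigma_k\,h_k(\xi(\sigma))\le1/\gamma .
\end{equation}
The combinatorial form of (C) is the following pair of conditions.
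\begin{quote}
{\bf (A)} $\F$ neither touches nor crosses any of its members.

{\bf (B)} For every probability measure $\mu$ and all $f,g_k\in\F$ with $f\in L_p(\mu)$, if $g_k\to f$ in $\mu$-measure, then $g_k\to f$ in the given mode.
\end{quote}
Condition (B) is vacuous in mode M1, and also in mode M5 when $\F$ is uniformly bounded.

\begin{lemma}
Assume (A), and let $f\in\F\cap L_1(\mu)$. Let $(g_\alpha,\nu_\alpha)$ be a net, where the $g_\alpha$ lie in a countable set $\F'\subset\F$ and the $\nu_\alpha$ are probability measures. Suppose that
\begin{gather}
\nu_\alpha(A)\to\mu(A)\quad\mbox{for every Borel set }A,\label{n1}\\
\int_{U_j}g_\alpha\,d\nu_\alpha\to\int_{U_j}f\,d\mu\quad\mbox{for every }j,\label{n2}\\
\lim_{j\to\infty}\limsup_\alpha\int(|g_\alpha|-j)_+\,d\nu_\alpha=0.\label{n3}
\end{gather}
Then $g_\alpha\to f$ in $\mu$-measure.
\end{lemma}

\pf
Put $h_\alpha=g_\alpha-f$. If the conclusion fails, pass to a subnet on which $\mu(|h_\alpha|>\gamma)>\gamma$ for some $0<\gamma<1$. Then pass to a universal subnet, so that every bounded real function of $\alpha$ converges.

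For Borel sets $A$ and $U$ we have
$$
\int_{A\triangle U}|g_\alpha|\,d\nu_\alpha\le j\,\nu_\alpha(A\triangle U)+\int(|g_\alpha|-j)_+\,d\nu_\alpha .
$$
Every Borel set can be approximated in $\mu$-measure by members of our algebra. Hence (\ref{n1}) and (\ref{n3}) extend (\ref{n2}) to all Borel sets. Using (\ref{n1}) once more,
\begin{equation}\label{meanzero}
\int_A h_\alpha\,d\nu_\alpha\to0\quad\mbox{whenever $f$ is bounded on $A$.}
\end{equation}

For a Borel set $I\subset\R$, the set function $A\mapsto\lim\nu_\alpha(A\cap\{h_\alpha\in I\})$ is finitely additive and bounded above by $\mu$. It is therefore a measure, with a density $q_I$ relative to $\mu$. Likewise $A\mapsto\lim\mu(A\cap\{|h_\alpha|>\gamma\})$ has a density $w$, and $\int w\,d\mu\ge\gamma$. We claim that
\begin{equation}\label{rich}
\int_Aq_I\,d\mu>0\quad\Longrightarrow\quad\mu(A\cap\{h_\alpha\in I\})>0\ \mbox{ eventually.}
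\end{equation}
Indeed, let $N$ be the union of the $\mu$-null sets among $A\cap\{g-f\in I\}$, $g\in\F'$. Then $\mu(N)=0$, so $\nu_\alpha(N)\to0$. Hence $A\cap\{h_\alpha\in I\}$ is eventually not contained in $N$, which proves (\ref{rich}).

Let $I_j=[1/j,j]$ for $j\ge2$. There are two cases.

(i) For some $j$ the set $B=\{q_{I_j}>0,\ q_{-I_j}>0\}$ has positive measure. Put $T_k^{\pm}=\pm I_j$ for all $k$.

(ii) There is no such $j$. The densities $q_{I_j}$ and $q_{-I_j}$ increase with $j$. So there is a set $B\subset\{w>0\}$ of positive measure, on which $|f|$ is bounded by some $b$, such that either all $q_{I_j}$ or all $q_{-I_j}$ vanish on $B$. By symmetry assume the former. On $B$,
$$
(h_\alpha)_+\le 1/j+j\,1_{\{h_\alpha\in I_j\}}+2(|g_\alpha|+b-j/2)_+ .
$$
Integrating, and letting $j\to\infty$ after $\alpha$, gives $\int_B(h_\alpha)_+d\nu_\alpha\to0$. By (\ref{meanzero}), $\int_B|h_\alpha|\,d\nu_\alpha\to0$. Thus $q_{[-\eps,\eps]}=1$ a.e.\ on $B$ for each $\eps>0$. Put $T_k^+=[-2^{-k},2^{-k}]$ and $T_k^-=\{u:|u|>\gamma\}$.

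In both cases, for every $k$ and every $A\subset B$ of positive measure, both sets $A\cap\{h_\alpha\in T_k^\pm\}$ eventually have positive measure. This follows from (\ref{rich}) and, for $T_k^-$ in case (ii), from $w>0$.

By Lusin's theorem, choose a compact $K_\emptyset\subset B$ of positive measure on which $f$ is continuous. Suppose that compact sets $K_\tau\subset B$ of positive measure have been chosen for the sign strings $\tau$ of length $k-1$. Take one $\alpha$ that serves all of them, and let $g_k=g_\alpha$. Choose compact sets
$$
K_{\tau\pm}\subset K_\tau\cap\{h_k\in T_k^\pm\}
$$
of positive measure and diameter at most $1/k$, on each of which $g_k$ is continuous. Let $\xi(\sigma)$ be the point of $\bigcap_kK_{\sigma_1\dots\sigma_k}$. Then $\F$ crosses $f$ in case (i) and touches $f$ in case (ii), contrary to (A).
\epf

\begin{theorem}
Let $\F$ be separable, and fix a mode. If (A) and (B) hold, then $\hm_n$ is strongly consistent on $\F$ in that mode, and (C) holds.
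\end{theorem}

\pf
Let $(P,f)$ be admissible, and let $\mu_n$ be the empirical measure of $X_1,\dots,X_n$. Jensen's inequality gives $E(|f(X)|-j)_+\le E(|Y|-j)_+$. So by the ergodic theorem $D_{n,j}(f)\to0$ a.s.\ for each $j$, and $D_n(f)\to0$ a.s.

Now $D_n(g)$ is a continuous function of $g(X_1),\dots,g(X_n)$, so $\inf_{\F_0}D_n\le D_n(f)$. Therefore $D_n(\hm_n)\to0$ a.s. Consequently, almost surely, for all $j$,
\begin{equation}\label{fit}
\int_{U_j}\hm_n\,d\mu_n\to\int_{U_j}f\,d\mu,\qquad
\limsup_n\int(|\hm_n|-j)_+\,d\mu_n\le E(|Y|-j)_+ .
\end{equation}

Suppose that for some $\gamma>0$ the event
$$
\Omega_\gamma=\{\mu(|\hm_n-f|>\gamma)>\gamma\mbox{ for infinitely many }n\}
$$
has positive probability. Consider pairs $\alpha=({\cal A},k)$, where ${\cal A}$ is a finite family of Borel sets and $k\ge1$, directed by inclusion and by size. For each $\alpha$ choose a sample point in $\Omega_\gamma$ at which (\ref{fit}) holds and $\mu_n(A)\to\mu(A)$ for $A\in{\cal A}$.

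At this point choose $n$ such that $\mu(|\hm_n-f|>\gamma)>\gamma$, and so large that the relations just listed hold to within $1/k$ for $A\in{\cal A}$ and $j\le k$. Put $(g_\alpha,\nu_\alpha)=(\hm_n,\mu_n)$. This net satisfies (\ref{n1})--(\ref{n3}) with $\F'=\F_0$, and contradicts Lemma 1.

Thus almost surely $\hm_n\to f$ in $\mu$-measure. Applying (B) along each sample path gives convergence in the required mode.

To prove (C), let $(P_k,g_k)$ be admissible with $P_k\to P$, and let $\nu_k$ be the $X$-marginal of $P_k$. Then (\ref{n1}) and (\ref{n2}) are immediate. Also (\ref{n3}) holds, because
$$
\int(|g_k|-j)_+\,d\nu_k\le\int(|y|-j)_+\,dP_k\to E(|Y|-j)_+ .
$$
Lemma 1 and (B) complete the proof.
\epf

\begin{corollary}
(i) If $\F$ is equicontinuous at each point, then $\hm_n$ is strongly consistent in modes M1--M4.

(ii) If $\F$ is separable and every sequence in $\F$ has a subsequence converging pointwise in $[-\infty,\infty]$, then $\hm_n$ is strongly consistent in mode M1.

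(iii) In both cases, if $Y$ is bounded, then $\hm_n$ truncated at $\pm\max_{i\le n}|Y_i|$ converges to $f$ a.s.\ in every $L_p(\mu)$, $p<\infty$. If $\F$ is the class of functions on $\R^d$ with Lipschitz constant at most $L$, and $E\|X\|^p<\infty$, then $\hm_n$ itself converges to $f$ a.s.\ in $L_p(\mu)$.
\end{corollary}

\pf
(i) Under (\ref{touch}) or (\ref{cross}), reversing $\sigma_k$ changes $h_k(\xi(\sigma))$ by at least $\gamma-2^{-k}$. This contradicts equicontinuity, so (A) holds.

For (B), let $x\in S$ and $\eps>0$. Take a ball around $x$ on which every member of $\F$ oscillates by at most $\eps$. The ball has positive measure, so for large $k$ it contains a point where $|h_k|\le\eps$. Then $|h_k|\le3\eps$ throughout the ball. A compact subset of $S$ is covered by finitely many such balls.

(ii) Suppose (\ref{touch}) or (\ref{cross}) holds. Given any subsequence $k_i$, choose $\sigma$ with $\sigma_{k_i}=(-1)^i$. Then $g_{k_i}(\xi(\sigma))$ has no limit in $[-\infty,\infty]$. Hence the hypothesis implies (A).

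(iii) The truncation level increases a.s.\ to $\|Y\|_\infty$, which bounds $|f|$ $\mu$-a.e. So bounded convergence applies. In the Lipschitz case, fix $x_0\in S$ and use dominated convergence, with
$$
|\hm_n(x)-f(x)|\le|\hm_n(x_0)-f(x_0)|+2L\|x-x_0\| .
$$
\epf

Parts (i) and (iii) contain the consistency conclusions of \cite{YGKM}, and they allow any modulus of continuity, even one that varies from point to point. By Helly's theorem, part (ii) covers the variation classes of \cite{MKN} and the class of all monotone functions on $\R$, with no bound on $Y$.

\medskip\noindent{\bf Remark 1.}
Let $\X=\Sigma$. The class $\{x\mapsto x_k:k\ge1\}$ touches its member $x_1$: take $\xi(\sigma)=(1,\sigma_1,\sigma_2,\dots)$ and $g_k(x)=x_{k+1}$. By Theorem 2 below it admits no consistent estimator.

The class $\{x\mapsto(1+2^{-k})x_k:k\ge1\}$, however, satisfies (A). Indeed, let $f=(1+2^{-j})x_j$. A touching or crossing sequence has no constant subsequence, so its members eventually have index greater than $j$. For these, $|h_k|\ge2^{-j-1}$ and $h_k(x)$ has the sign of $-x_j$. This excludes both (\ref{touch}) and (\ref{cross}). So $\hm_n$ is $L_2$ consistent on this class, although the class is not Glivenko--Cantelli for the uniform measure.

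\medskip\noindent{\bf Remark 2.}
The proof of Theorem 1 uses only that $\hm_n\in\F_0$ and $D_n(\hm_n)\to0$. Let $\tilde m_n$ be any estimator with values in $\F_0$, and let $b_n\downarrow0$. The rule that outputs $\tilde m_n$ if $D_n(\tilde m_n)\le b_n$, and $\hm_n$ otherwise, therefore also satisfies Theorem 1. Since $D_n(g)\le D_n(f)+2\hE_n|g-f|$, this rule eventually equals $\tilde m_n$ whenever $D_n(f)+\hE_n|\tilde m_n-f|=o(b_n)$. In that event it keeps the rate of $\tilde m_n$, which bears on the closing question of \cite{YGKM}.

\section{Limits to consistent estimation}

The idea is to represent $P$ as a mixture over hidden variables, such that fixing some of them changes the regression function from $f$ to $g_k$. If those variables change slowly enough in time, a finite sample cannot be told apart from one in which they are fixed.

\begin{lemma}
Let $W_1,W_2,\dots$ be independent finite-valued random variables, jointly distributed with $Z=(X,Y)$. For each $j\ge1$ let $G_{j,1}\supset\dots\supset G_{j,N_j}$ be nonempty sets of indices, with $\min G_{j,1}\to\infty$. For each pair $i=(j,a)$, let $C_i$ be an event determined by $(W_l)_{l\in G_i}$, and let $H_{i,n}$ be Borel sets of samples of length $n$.

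Assume that for almost every value of $(W_l)_{l\in G_i}$ in $C_i$, every stationary ergodic sequence whose marginal is the conditional law of $Z$ given that value satisfies $\Pr(Z_1^n\in H_{i,n})\to1$.

Then there is a stationary ergodic sequence with the same marginal as $Z$ such that, for infinitely many $j$ and all $i=(j,a)$ with $a\le N_j$, there is $n_i\ge j$ with
$$
\Pr(Z_1^{n_i}\in H_{i,n_i})\ge\Pr(C_i)-1/j .
$$
\end{lemma}

\pf
Realize $Z$ as $\Psi(W,V)$, with $\Psi$ Borel and $V$ uniform on $[0,1]$ and independent of $W$. Given rates $\eps=(\eps_l)$ in $[0,1]$, let $(W_{l,t})_t$, $l\ge1$, be independent stationary Markov chains. At each step chain $l$ is redrawn from the law of $W_l$ with probability $\eps_l$, and otherwise stays where it is. Let $Q_\eps$ be the law of the sequence $Z_t=\Psi((W_{l,t})_l,V_t)$, where the $V_t$ are independent copies of $V$.

A chain with positive rate equals the value drawn at its latest redraw. So if all rates are positive, $(Z_t)$ is a stationary function of an i.i.d.\ sequence and is ergodic. If the rates vanish exactly on $G$, the same holds conditionally on the constant values of the chains in $G$. The marginal is then the corresponding conditional law of $Z$.

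Start two systems in the same state and couple their redraws. For any set $H$ of samples of length $n$, this gives
\begin{equation}\label{couple}
|Q_\eps(H)-Q_{\eps'}(H)|\le n\sum_l|\eps_l-\eps_l'| .
\end{equation}

We begin with $\eps_l=2^{-l}$ and modify the rates in stages, always keeping $\eps_l\le2^{-l}$. All rates are positive between stages. A stage uses one value of $j$, and starts by setting $\eps_l=0$ on $G_{j,1}$. Then for $a=1,\dots,N_j$ in turn, with $i=(j,a)$, we proceed as follows.

The current rate vector $\eps^i$ vanishes exactly on $G_i$. By the hypothesis and dominated convergence, there is $n_i\ge j$, larger than all sample sizes chosen earlier, with
$$
Q_{\eps^i}(H_{i,n_i})\ge\Pr(C_i)-1/(2j).
$$
Set $\eps_l=2^{-l}/(4jn_i)$ for $l\in G_{j,a}\setminus G_{j,a+1}$, where $G_{j,N_j+1}=\emptyset$.

At the end of the stage, let $n$ be the largest sample size so far, and choose $l_0$ with $\sum_{l\ge l_0}2^{-l}\le1/(4jn)$. In later stages use only values $j'>j$ with $\min G_{j',1}\ge l_0$.

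Each rate is modified finitely often, so the final vector $\eps$ is positive. Its $\ell_1$ distance from $\eps^i$ is at most $1/(4jn_i)$ from the stage containing $i$, plus $1/(4jn_i)$ from all later stages. By (\ref{couple}), $Q_\eps$ has the required property.
\epf

For a sequence of signs $s$, let $s^k$ be $s$ with its $k$th sign reversed, and let $s^0=s$.

\begin{lemma}
Let $s=(s_k)$ be independent fair signs, let $V$ be an independent uniform variable, and let $\mu$ be the law of $\xi(s,V)$, where $\xi$ is a Borel map into $\X$. Suppose that $|h_k(\xi(s,V))|\le2^{-k}$ a.s.\ on $\{s_k=1\}$, for every $k$. Then there is a variable $X$ with law $\mu$ such that
\begin{equation}\label{small}
\|1_{\{s_k=1\}}h_k(X)\|_p\le2^{1-k}\quad\mbox{for all }k,
\end{equation}
and such that, given $(s,V)$, $X$ takes each value $\xi(s^k,V)$, $k\ge0$, with positive probability.
\end{lemma}

\pf
Given $(s,V)$, let $J=k\ge1$ with probability
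$$
a_k(s,V)=4^{-kp}\big(1+|h_k(\xi(s,V))|+|h_k(\xi(s^k,V))|\big)^{-p},
$$
and let $J=0$ otherwise. Note that $\sum a_k\le1/3$. Put $X=\xi(s^J,V)$.

Reversing the $k$th sign preserves both $a_k$ and the law of $(s,V)$. Hence $(s^J,V)$ has the law of $(s,V)$, and $X$ has law $\mu$. On $\{s_k=1,J\ne k\}$ the $k$th sign of $s^J$ is $1$, so $|h_k(X)|\le2^{-k}$ a.s. Also $E[|h_k(X)|^p1_{\{J=k\}}]\le4^{-kp}$. These two bounds give (\ref{small}).
\epf

\begin{theorem}
Fix a mode, and let $\F$ be any class of Borel functions. If (A) or (B) fails, then (C) fails, and no estimator is strongly consistent on $\F$ in that mode. In modes M1 and M5, none is weakly consistent.
\end{theorem}

\pf
Suppose that $m_n$ is consistent. In each of four cases we construct an admissible pair $(P,f)$ and apply Lemma 2 to reach a contradiction. Throughout, $r_1,r_2,\dots$ are fair signs, independent of each other and of the other variables used to define $Y$.

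In Cases 1--3 the hidden variables are $W_k=(s_k,r_k)$. We take $N_k=1$, $G_{k,1}=\{k\}$ and $C_k=\{s_k=r_k=1\}$, and we write $P_k$ for the law of $(X,Y)$ given $C_k$.

\medskip\noindent{\em Case 1: $\F$ touches $f$.}
Apply Lemma 3 to the map $\xi$ of (\ref{touch}). The function $f$ is bounded on $\xi(\Sigma)$, and $\mu(|h_k|\ge\gamma)\ge1/2$. Define
\begin{equation}\label{resp}
Y=f(X)+\sum_kr_k1_{\{s_k=1\}}h_k(X).
\end{equation}
By (\ref{small}) the series converges absolutely in $L_p$. Averaging over the $r_k$ gives $E[Y|X]=f(X)$ and $E[Y|X,C_k]=g_k(X)$. So $(P,f)$ and $(P_k,g_k)$ are admissible.

Given $s_k=1$, the laws of $\xi(s,V)$ and $\xi(s^k,V)$ have average $\mu$. By the last assertion of Lemma 3, the $X$-marginal of $P_k$ is therefore equivalent to $\mu$.

Let $H_{k,n}=\{\mu(|m_n-f|>\gamma/2)>1/4\}$. For any stationary ergodic sequence with marginal $P_k$, the estimate $m_n$ tends to $g_k$ in $\mu$-measure, in probability. So the probability of $H_{k,n}$ tends to $1$. Lemma 2 yields an ergodic sequence with marginal $P$ for which $\Pr(H_{k,n_k})\ge1/4-1/k$ for infinitely many $k$. This contradicts consistency at $(P,f)$.

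\medskip\noindent{\em Case 2: $\F$ crosses $f$.}
By uniform continuity, choose $k_1<k_2<\cdots$ such that $h_{k_i}\circ\xi$ varies by at most $2^{-i}$ when the coordinates before $k_{i+1}$ are held fixed. Set all coordinates other than the $k_i$ equal to $1$, and renumber. Then (\ref{cross}) still holds, and $h_k(\xi(\sigma))$ is within $2^{-k}$ of
$$
d_k=h_k(\xi(\sigma_1,\dots,\sigma_k,1,1,\dots)).
$$
Since $d_k$ has the sign of $\sigma_k$, we can choose the law of $\sigma$, one coordinate at a time, so that $E[d_k|\sigma_1,\dots,\sigma_{k-1}]=0$.

Let $X=\xi(\sigma)$, and let $\eta$ be an independent fair sign. Given $(\sigma,\eta)$, let the $s_k$ be independent signs with means $\gamma\eta d_k\in[-1,1]$. (This is a Riesz product.) The $d_k$ are martingale differences, so every nonempty finite product of distinct $s_k$ has mean zero. Thus the $s_k$ are unconditionally independent and fair. Define the bounded variable
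$$
Y=f(X)+\eta/\gamma+\sum_kr_k1_{\{s_k=1\}}(h_k(X)-d_k).
$$
Then $E[Y|X]=f(X)$. Conditioning on $s_k=1$ multiplies the law of $(\sigma,\eta)$ by $1+\gamma\eta d_k$. This leaves the law of $\sigma$ unchanged and gives $\eta$ the conditional mean $\gamma d_k$. Hence $P_k$ has $X$-marginal $\mu$ and regression function $g_k$. As $|h_k|\ge\gamma$ $\mu$-a.e., we conclude as in Case 1.

\medskip\noindent{\em Case 3: (B) fails in mode M3, M4 or M5.}
Take $\mu,f,g_k$ violating (B). Pass to a subsequence for which $\mu(|h_k|>2^{-k})\le2^{-k-1}$ and, for some $\gamma>0$, the following holds.
\begin{itemize}
\item In modes M3 and M4, $|h_k(x_k)|>\gamma$, where the $x_k$ lie in one compact subset of $S$. In mode M3 this subset is a single point.
\item In mode M5, $\|h_k\|_{L_p(\mu)}>\gamma$, the value $\infty$ being allowed.
\end{itemize}

Let $N(x)$ be the supremum of those $k$ with $|h_k(x)|>2^{-k}$, or $0$ if there are none. Then $\mu(N\ge k)\le2^{-k}$. The length $R$ of the initial run of $-1$'s in a sequence $s$ of independent fair signs satisfies $\Pr(R\ge k)=2^{-k}$. So $s$ can be coupled with a variable $X^0$ of law $\mu$ in such a way that $N(X^0)\le R$. Realize $X^0$ as $\xi(s,V)$. If $s_k=1$, then $R<k$, and hence $|h_k(X^0)|\le2^{-k}$.

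Apply Lemma 3 and define $Y$ by (\ref{resp}). As in Case 1, $(P,f)$ and $(P_k,g_k)$ are admissible. The $X$-marginal of $P_k$ is equivalent to $\mu$, and so has support $S$. According to the mode, let
$$
H_{k,n}=\{|m_n(x_k)-f(x_k)|>\gamma\}\quad\mbox{or}\quad H_{k,n}=\{\|m_n-f\|_{L_p(\mu)}>\gamma\}.
$$
For ergodic sequences with marginal $P_k$, the probability of $H_{k,n}$ tends to $1$. In mode M5 this uses the lower semicontinuity of the $L_p(\mu)$ norm under convergence in measure, which is Fatou's lemma. Lemma 2 again contradicts consistency at $(P,f)$.

\medskip\noindent{\em Case 4: (B) fails in mode M2.}
Let $h_l\to0$ in $\mu_0$-measure but not $\mu_0$-a.e. There are $0<\gamma<1$ and a compact set $K_\emptyset$ of positive measure, on which $f$ is bounded, such that each of its points lies in infinitely many of the sets $\{|h_l|>\gamma\}$.

Number the finite sign strings $\tau$ by $k(\tau)=1,2,\dots$ in order of length, and call the length of a string its level. We construct compact sets $K_{\tau\pm}\subset K_\tau$ of positive $\mu_0$-measure, with diameters at most the reciprocal of their level. We also select functions $h_\tau=g_\tau-f$ from the given sequence, such that
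\begin{equation}\label{tree}
|h_\tau|>\gamma\mbox{ on }K_{\tau-},\qquad
|h_\tau|\le\gamma2^{-k(\tau)}\mbox{ on all other sets of the level of }\tau{-}.
\end{equation}

To pass from level $j$ to level $j+1$, first put $K_{\tau+}=K_\tau$ for every $\tau$ of level $j$. Then treat these $\tau$ one at a time. Choose $l$ such that $K_{\tau+}\cap\{|h_l|>\gamma\}$ has positive measure, while the set $\{|h_l|>\gamma2^{-k(\tau)}\}$ has smaller measure than each set of level $j+1$ defined so far. The first requirement holds for infinitely many $l$, and the second for all large $l$.

Put $h_\tau=h_l$ and $K_{\tau-}=K_{\tau+}\cap\{|h_l|>\gamma\}$. Remove $\{|h_l|>\gamma2^{-k(\tau)}\}$ from the other sets of level $j+1$. When all $\tau$ have been treated, shrink the new sets to compact sets of positive measure and small diameter. This gives (\ref{tree}).

Let $s=(s_\tau)$ be independent fair signs. They determine a branch, which starts at the empty string and passes from $\tau$ to $\tau s_\tau$. Let $\xi(s)$ be the point common to the sets along this branch, and let $\mu$ be its law. For $\tau$ of level $j$, the sets $K_{\tau-}$ are disjoint and have $\mu$-measure $2^{-j-1}$. If $s_\tau=1$, the branch avoids $\tau-$, so $|h_\tau(\xi(s))|\le2^{-k(\tau)}$. Lemma 3 therefore supplies $X$.

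Let the $t_\tau$ be Bernoulli variables with means $\pi_\tau=2^{-k(\tau)-1}$, independent of each other and of $(X,s,r)$. Put
$$
Y=f(X)+\sum_\tau r_\tau\frac{t_\tau}{\pi_\tau}1_{\{s_\tau=1\}}h_\tau(X).
$$
The series converges absolutely in $L_1$, and $E[Y|X]=f(X)$.

The hidden variables are the $s_\tau,r_\tau,t_\tau$, listed level by level. For $\tau$ of level $j$, let $G_\tau$ index the following variables: all $s_\rho$ of level $j$; the sign $r_\tau$; and $r_\rho,t_\rho$ for the strings $\rho$ of level $j$ that come after $\tau$. Within a level these sets decrease. Let
$$
C_\tau=\{s_\tau=r_\tau=1,\ t_\rho=0\mbox{ for all $\rho$ of level $j$ after }\tau\}.
$$
Then $\Pr(C_\tau)\ge1/8$.

Fix any value in $C_\tau$ of the variables indexed by $G_\tau$. The later terms of level $j$ in the series vanish. The term $\tau$ has conditional mean $h_\tau(X)$ given $X$. Every other term has conditional mean zero, because its sign $r_\rho$ is not fixed. So the conditional regression function is $g_\tau$.

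Moreover, for Borel $A\subset K_{\tau-}$, the event $\{\xi(s^{k(\tau)})\in A\}$ does not involve the signs of level $j$ other than $s_\tau$. Its conditional probability is thus $2\mu(A)$. By Lemma 3, the restriction of $\mu$ to $K_{\tau-}$ is absolutely continuous with respect to the conditional law of $X$. Hence Lemma 2 applies to
$$
H_{\tau,n}=\big\{\mu(K_{\tau-}\cap\{|m_n-f|>\gamma/2\})\ge\mu(K_{\tau-})/2\big\}.
$$
Sum over the $2^j$ strings of level $j$. For infinitely many $j$, the resulting ergodic sequence satisfies
$$
(\Pr\times\mu)\Big\{\sup_{n\ge j}|m_n(x)-f(x)|>\gamma/2\Big\}\ge2^j\Big(\frac18-\frac1j\Big)2^{-j-2}.
$$
The right side tends to $1/32$. By Fubini's theorem this contradicts strong consistency in mode M2.

\medskip\noindent{\em Failure of (C).}
The laws constructed above do not depend on the estimator. In all four cases let $P_k$ be the law of $Z=(X,Y)$ given $C_k$, indexing by $k=k(\tau)$ in Case 4. Then $(P_k,g_k)$ is admissible. The event $C_k$ has probability at least $1/8$, and depends only on $W_l$, $l\ge l_k$, where $l_k\to\infty$.

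For integrable $\varphi(Z)$, the reverse martingale theorem and the zero--one law give $E[\varphi(Z)|W_l,\,l\ge l_k]\to E\varphi(Z)$ in $L_1$. Hence $P_k\to P$. But $g_k$ does not converge to $f$ in the given mode. In Case 4 this is because $\mu$-almost every point lies in infinitely many of the sets $K_{\tau-}$.
\epf

Theorems 1 and 2 together give the characterization.

\begin{theorem}
Let $\F$ be a separable class of Borel functions, for example any class of continuous functions, and fix one of the modes M1--M5. The following are equivalent:
\begin{enumerate}
\item some estimator is strongly consistent on $\F$;
\item the estimator (\ref{est}) is strongly consistent on $\F$;
\item (C) holds;
\item (A) and (B) hold.
\end{enumerate}
In modes M1 and M5 they are also equivalent to the existence of a weakly consistent estimator.
\end{theorem}

We next show that two side conditions in \cite{YGKM} cannot simply be deleted. Part (i) is a smooth counterpart of the negative results in \cite{No,MKN}.

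\begin{corollary}
(i) No estimator is weakly consistent in measure on the class of all Lipschitz functions on $[0,1]$. This remains true if $X$ is known to be uniform and $Y=\pm1$.

(ii) On the class of functions on $\R^d$ with Lipschitz constant at most $1$, no estimator is weakly $L_2$ consistent under the sole assumption $EY^2<\infty$.
\end{corollary}

\pf
(i) Let $X$ be uniform and let $Y$ be an independent fair sign, so that $f=0$. Put $g_k(x)=\cos(2\pi3^kx)$. Given $(X,Y)$, let the $s_k$ be independent signs with means $Yg_k(X)$. Products of distinct $g_k$ have integral zero, so the $s_k$ are independent and fair. Given $s_k=1$, $X$ is uniform and the regression function is $g_k$. Apply Lemma 2 with $W_k=s_k$, $C_k=\{s_k=1\}$, and the sets $H_{k,n}$ of Case 1 with $\gamma=1/2$.

(ii) Condition (B) fails for $f=0$, $g_k(x)=\|x\|/k$, and any $\mu$ with $\int\|x\|^2\mu(dx)=\infty$.
\epf

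For convex symmetric classes, such as norm balls, the criterion reduces to three familiar compactness properties. Following the terminology in \cite{GM}, call $\F$ {\em fragmented} if, for every $\eps>0$, every nonempty closed set has a nonempty relatively open subset on which all members of $\F$ oscillate by at most $\eps$.

\begin{corollary}
Let $\X$ be compact, and let $\F$ be a uniformly bounded convex class of continuous functions with $\F=-\F$. A strongly consistent estimator exists
\begin{itemize}
\item[(i)] in $L_p$ if and only if every sequence in $\F$ has a pointwise convergent subsequence;
\item[(ii)] almost everywhere if and only if $\F$ is fragmented;
\item[(iii)] uniformly on $S$ if and only if $\F$ is equicontinuous.
\end{itemize}
\end{corollary}

\pf
Note that $0\in\F$, and that $(g-g')/2\in\F$ for $g,g'\in\F$.

(i) Sufficiency follows from Corollary 1(ii) and bounded convergence. For necessity we use Rosenthal's theorem \cite{Ro}. A uniformly bounded sequence with no pointwise convergent subsequence has a subsequence $g_k$, and there are levels $a<b$, with the following property: if for each $k$ one of $\{g_k\le a\}$ and $\{g_k\ge b\}$ is selected, then any finitely many selected sets intersect.

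Place equal masses on one point from each of the $2^n$ intersections for $k\le n$, and let $\mu$ be a weak limit point as $n\to\infty$. The sets are closed, so under $\mu$ the alternatives $g_k\le a$ and $g_k\ge b$ are independent and have probability $1/2$ each. Pass to a subsequence that converges weakly in $L_2(\mu)$. Then $u_k=(g_k-g_{k+1})/2\in\F$ tends to $0$ weakly but not in measure. Let $X$ have law $\mu$, and let $Y=\pm\sup_{\F}\|g\|_\infty$ have conditional mean $u_k(X)$. These laws violate (C).

Every mode requires (A), and (A) suffices for mode M5 here. So in proving necessity in (ii) and (iii) we may assume the subsequence property. It implies that $\F$ is totally bounded in every $L_1(\mu)$.

(ii) Let $\F$ be fragmented. If (\ref{touch}) or (\ref{cross}) held, apply the definition to $\xi(\Sigma)$ with $\eps=\gamma/4$. All $h_k\circ\xi$ would oscillate by at most $\gamma/2$ on some cylinder, which is impossible for large $k$. So (A) holds.

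Next fix $\mu$ and $\eps$. Every set of positive measure contains a compact set $K$ of positive measure that is the support of $\mu|_K$. Hence it contains a set of positive measure on which all members of $\F$ oscillate by at most $\eps$. By exhaustion, countably many such sets cover $\mu$-almost all of $\X$. If $h_k\to0$ in measure, then $\limsup|h_k|\le2\eps$ on each of them. This proves (B).

Conversely, suppose fragmentation fails for a closed set $K$ and some $\eps$. By continuity we can choose recursively compact sets $K_\tau\subset K$ with nonempty interior relative to $K$, and functions $g_\tau\in\F$, as follows. The sets $K_{\tau\pm}$ lie in $K_\tau$, the diameters tend to zero uniformly with the level, and
$$
g_\tau(x)-g_\tau(x')>\eps\qquad\mbox{for }x\in K_{\tau+},\ x'\in K_{\tau-}.
$$
Let $\mu$ give mass $2^{-j}$ to each set of level $j$.

For each $i$, take a finite $1/i$-net of $\F$ in $L_1(\mu)$, consisting of members of $\F$. Then take a level on whose sets all members of the net oscillate by at most $\eps/2$. For $\tau$ of this level put $u_\tau=(g_\tau-g)/2\in\F$, where $g$ is a member of the net nearest to $g_\tau$. Then $\|u_\tau\|_{L_1(\mu)}\le1/i$, and $|u_\tau|>\eps/8$ throughout one of $K_{\tau+}$ and $K_{\tau-}$.

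List these functions for $i=1,2,\dots$ in turn. The resulting sequence tends to $0$ in measure, but fails to tend to $0$ on a set of measure at least $1/2$. So (B) fails.

(iii) Sufficiency is Corollary 1(i). If $\F$ is not equicontinuous, the Arzel\`a--Ascoli theorem gives a sequence $g_k\in\F$ whose mutual uniform distances are bounded below. We may take it to converge pointwise. Then $(g_k-g_{k+1})/2$ tends to $0$ pointwise but not uniformly. So (B) fails for any $\mu$ with full support.
\epf

\noindent{\bf Remark 3.}
The continuous functions on $[0,1]$ with supremum norm and variation at most $1$ satisfy (i), by Helly's theorem. They do not satisfy (ii), since every interval carries a tent of height $1/2$. Thus the $L_2$ consistency of \cite{MKN} cannot be strengthened to almost everywhere consistency on the variation classes by any estimator.

\medskip\noindent{\bf Remark 4.}
Separability cannot be omitted from Theorem 3. On $[0,1]$, let $\F$ consist of $0$ and the indicators of complements of countable sets. Then (C) holds in mode M1. Indeed, $P_k\to P$ forces $g_k\to f$ at each atom of $\mu$. Off one countable set all these functions are constant, and the constants converge if the complement of that set has positive measure.

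Nevertheless no estimator is consistent in measure. Take independent fair bits $b_{l,i}$, fair signs $r_l$, and an index $J$ with $\Pr(J=l)=2^{-l}$. Put $X=\sum_ib_{J,i}2^{-i}$ and $Y=r_J$. Then $X$ is uniform and $f=0$. Let $G_k$ index $r_k$ and all $b_{l,i}$ with $l\ne k$ and $l+i>k$, and let $C_k=\{r_k=1\}$. Each variable belongs to finitely many $G_k$.

Fix the variables in $G_k$, with $r_k=1$. On $\{J\ne k\}$, $X$ lies in a countable set and $Y$ has conditional mean zero. On $\{J=k\}$, $X$ is uniform and $Y=1$. So the regression function belongs to $\F$, and a consistent estimate must tend to $1$ in Lebesgue measure. Lemma 2, applied to the events that $|m_n|>1/2$ on more than half of $[0,1]$, contradicts consistency at $f=0$.

\section{Conclusions}

For separable classes, and in particular for all classes of continuous functions, the existence of a consistent regression estimator under ergodicity alone is decided by a property of the one-dimensional marginals. The Lipschitz bound of \cite{YGKM}, the variation bounds of \cite{MKN} and the Glivenko--Cantelli property are each sufficient for that property in suitable modes. The dependence needed to defeat an estimator is of a simple kind: all the sequences built in Lemma 2 are stationary functions of i.i.d.\ innovations.

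Three matters are left open. The estimator (\ref{est}) involves a minimization over $\F_0$, and we have not studied its computation. Theorem 2 lets the law of $X$ be arbitrary, so restricting that law may enlarge the family of estimable classes. Finally, Theorem 1 applies directly to forecasting, with $X_i$ a block of past observations and $Y_i$ the next one, but we have not proved that its conditions remain necessary within that special structure.

\end{document}
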